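\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,enumerate}
\usepackage[margin=30mm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\Ss}{{\mathbb{S}}}
\newcommand{\An}{{\mathbb{A}}}
\newcommand{\EE}{{\mathbb{E}}}
\newcommand{\Hh}{{\mathcal{H}}}
\newcommand{\Ff}{{\mathcal{F}}}
\newcommand{\Kk}{{\mathcal{K}}}
\newcommand{\Cy}{{\mathcal{C}}}
\newcommand{\pf}{\medskip\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{Tilt maps, twist maps and \\ the monodromy of convex Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Which area preserving maps of the annulus are time one maps of
Hamiltonians which are convex in the momentum?
Moser showed in 1986 that monotone twist maps are.
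A necessary condition is that the map tilt every vertical vector by a
positive, possibly large, angle: we prove that this condition is sufficient.
More precisely, a map is a product of $k$ twist maps exactly when its tilt
lies between $0$ and $k\pi$, and the convex Hamiltonians on the time interval
$[0,1]$ form a trivial bundle with contractible fiber over the positive tilt maps.
We also characterize these classes of maps up to conjugacy.
For instance, an area preserving map is smoothly conjugate to a positive or
negative twist map if and only if some continuous line field is transversal
both to the boundary and to its own image.
The main tool is the polar angle of the first row of the derivative,
which determines the map up to a rotation.
\end{abstract}

\medbreak

{\noindent\bf Keywords:} twist map, tilt map, Legendre condition,
monodromy, torsion.

\smallbreak

{\noindent\bf MSC-class:} 37E40; 37E30; 37J51.

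\section{Introduction}

Let $\Ss^1 = \RR/\ZZ$ and let $\An = \Ss^1 \times [0,1]$ be the annulus,
with boundary circles $\partial_0 = \{y = 0\}$ and $\partial_1 = \{y = 1\}$.
A Hamiltonian $H(t,x,y)$ with $H_x = 0$ on $\partial\An$ defines the system
\begin{equation*}
x' = H_y(t,x,y), \quad y' = -H_x(t,x,y).
\tag*{$(\ast)$}
\end{equation*}
Its flow $F_t$ is a path in the group $G$ of area preserving diffeomorphisms
$F = (X,Y)$ of the strip $\RR \times [0,1]$ which preserve each boundary line
and commute with $(x,y) \mapsto (x+1,y)$.
We use the same letter for an element of $G$ and for the map it induces on $\An$.
Hamiltonians and diffeomorphisms are always of class $C^\infty$,
and spaces of smooth maps carry the $C^\infty$ topology.
Call $H$ {\it convex} if $H_{yy} > 0$ and define its {\it monodromy}
to be $\mu(H) = F_1$.
We determine which maps are monodromies of convex Hamiltonians,
first in the given coordinates and then up to conjugacy.

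For $F \in G$, let $\beta_F(z)$ be the clockwise angle from the vertical vector
$(0,1)$ to its image under $DF(z)$, chosen continuous in $z$ and
with $|\beta_F| < \pi/2$ on $\partial_0$.
We say that $F$ is a (positive) {\it tilt map} if $\beta_F > 0$,
and a (positive) {\it twist map} if $0 < \beta_F < \pi$, that is, if $X_y > 0$.
Inverses of twist maps are {\it negative twist maps}.
By Moser's interpolation theorem (\cite{Moser}), every twist map is the
monodromy of a convex Hamiltonian of period $1$ in $t$.
The converse is false.
The monodromy of a convex Hamiltonian is in general only a product of twist maps,
and such a product is a tilt map.
We show that these last two implications can be reversed.

\begin{theo}
\label{theo:tilt}
For $F \in G$, the following are equivalent:
\begin{enumerate}[(a)]
\item $F$ is a tilt map;
\item $F$ is a product of finitely many twist maps;
\item $F$ is the monodromy of a convex Hamiltonian of period $1$ in $t$.
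\end{enumerate}
The least number of factors in (b) is $1 + \lfloor \max \beta_F / \pi \rfloor$.
\end{theo}

Thus a pointwise inequality on $DF$ decides whether $F$ is generated by
a variational problem satisfying the Legendre condition.
Theorem \ref{theo:bundle} describes all solutions on the time interval $[0,1]$:
after an explicit change of variables,
$\mu$ is the projection of a product whose second factor is a vector space.

The constructions rely on polar coordinates for the first row of $DF$,
\[ (X_x, X_y) = |\nabla X| \; (\cos\theta_F, \sin\theta_F). \]
The function $\theta_F: \An \to \RR$ determines $F$ up to a rotation,
and $H$ is convex exactly when $\partial_t \theta_{F_t} > 0$.
One would therefore like to join the identity to $F$
through maps with angles $t\theta_F$.
Not every function is the angle of a map, however:
the associated foliation of $\An$ may have closed leaves.
We attach to each closed leaf a nonzero number, its {\it level},
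and show that between two realizable angle functions
the level can be neither positive nor negative.

The twist condition depends on the coordinates,
while most of its dynamical consequences do not.
Levels also allow us to recognize twist maps written in unknown coordinates.

\begin{theo}
\label{theo:linefield}
A map $F \in G$ is conjugate in $G$ to a positive or negative twist map
if and only if there is a continuous line field $L$ on $\An$,
transversal to $\partial\An$, such that $DF(z) L(z) \ne L(F(z))$ for all $z$.
\end{theo}

Nothing is assumed about the integral curves of $L$.
Once $L$ is smoothed, preservation of area forces them to cross the annulus;
for dissipative maps the statement is false.
Theorem \ref{theo:conjugacy} is a version for products of $k$ twist maps,
and includes a criterion with no auxiliary line field,
in terms of the winding of $DF$ along pseudo-orbits.
It follows that every root in $G$ of a twist map is conjugate to a twist map,
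and that the converse of Moser's theorem holds up to conjugacy
when the maximal torsion is less than half a turn per period
(corollary \ref{coro:torsion}).

Products of twist maps are the setting of Mather's work on connecting orbits
(\cite{Mather}).
Moser's Hamiltonians can be concatenated, as in \cite{KS},
so the equivalence of (b) and (c) in theorem \ref{theo:tilt} is known.
Versions of Moser's theorem with more degrees of freedom (\cite{BP}, \cite{Gole})
again start from a twist map and its generating function.
Tilt maps come with no such function,
and have been studied as a separate, a priori larger, class.
Hu (\cite{Hu}) constructed a variational principle for them,
Gidea and Robinson (\cite{GR}) used them in the study of diffusion,
and Florio (\cite{Florio2}), who calls them negative-torsion maps,
studied their points of zero torsion.
To our knowledge, neither the implication from (a) to (b)
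nor a criterion such as theorem \ref{theo:linefield} was available.
Our results concern smooth conservative maps,
and do not replace those stated for $C^1$ or dissipative tilt maps.

Several ingredients are borrowed.
Polar coordinates for the first row of a fundamental matrix are the
Kepler transform of Burghelea, Saldanha and Tomei (\cite{BST}),
who use them to find the image and the fibers of the monodromy map
of the linear equation $v'' = qv$.
Deforming a diffeomorphism by interpolating angles and then integrating
is Smale's method for the square (\cite{Smale}), where closed leaves cannot occur.
The comparison of limit cycles in proposition \ref{prop:area}
is related to Duff's theory of rotated vector fields (\cite{Duff}),
and the passage from pseudo-orbits to trapping regions follows Conley
(\cite{Conley}).

Levels are defined in section 2, and in section 3
angle functions become coordinates on $G$.
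Section 4 describes the monodromy map in these coordinates
and section 5 completes the proof of theorem \ref{theo:tilt}.
Section 6 deals with conjugacy and contains the proof of
theorem \ref{theo:linefield}.
In section 7 we extend the interpolation theorem to Tonelli Hamiltonians
on the infinite cylinder, under a hypothesis at infinity
which is clearly necessary.

\section{Angle functions on the annulus}

Write $e(s) = (-\sin s, \cos s)$ for the vertical vector turned
counterclockwise by $s$.
An {\it angle function} is a continuous function $\theta: \An \to \RR$;
inequalities between angle functions are meant to hold at every point.
We call $\theta$ {\it admissible} if $|\theta| < \pi/2$ on $\partial_0$
and $\cos\theta \ne 0$ on $\partial_1$.
The {\it leaves} of a smooth angle function $\theta$
are the oriented integral curves of the vector field $e(\theta)$.

Let $\Phi: \An \to \An$ be an orientation preserving embedding
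with $\Phi(\partial_0) = \partial_0$.
There is a unique continuous function $\Lambda_\Phi: \An \times \RR \to \RR$
such that
\[ D\Phi(z)^{-1} e(s) \in (0,+\infty) \cdot e(\Lambda_\Phi(z,s)), \qquad
\Lambda_\Phi(z,\pi/2) = \pi/2 \textrm{ for } z \in \partial_0. \]
Indeed, $\An \times \RR$ deformation retracts to $\partial_0 \times \{\pi/2\}$,
and $D\Phi$ preserves the direction $e(\pi/2)$ along $\partial_0$.
Each $\Lambda_\Phi(z,\cdot)$ is an increasing diffeomorphism of $\RR$
commuting with $s \mapsto s + \pi$.
Define the {\it pullback}
\[ (\Phi^\ast\theta)(z) = \Lambda_\Phi(z, \theta(\Phi(z))). \]
Pullbacks preserve strict inequalities, commute with finite minima and
with the addition of $\pi$, and are continuous in the uniform norm.
By uniqueness, $(\Phi_1\Phi_2)^\ast = \Phi_2^\ast \Phi_1^\ast$.
The map $\Phi$ takes leaves of $\Phi^\ast\theta$ into leaves of $\theta$.

We need a form of the theorem of turning tangents,
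with the proof by secants due to Hopf (\cite{Hopf}).

\begin{prop}
\label{prop:hopf}
Let $\alpha: [0,1] \to \An$ be a regular embedded arc from $\partial_0$
to $\partial_1$, meeting $\partial\An$ only at its endpoints.
Write $\alpha' = |\alpha'| \, e(\psi)$ with $\psi$ continuous.
If $|\psi(0)| < \pi/2$ then $|\psi(1)| \le \pi/2$.
\end{prop}

\pf
Lift $\alpha$ to the strip.
The direction of $\alpha(b) - \alpha(a)$, replaced by that of $\alpha'(a)$
when $a = b$, is continuous on the triangle $0 \le a \le b \le 1$.
Write it as $e(\sigma(a,b))$, with $\sigma$ continuous and
$\sigma(a,a) = \psi(a)$.
On the sides $a = 0$ and $b = 1$, except perhaps at the vertex $(1,1)$,
this direction has positive second coordinate.
Hence $|\sigma| < \pi/2$ there, and we pass to the limit at $(1,1)$.
\qed

Suppose that $\Phi$ is onto.
Applying the proposition to the preimages of vertical segments,
we find $|\Lambda_\Phi(z,0)| \le \pi/2$ for $z \in \partial_1$.
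For such $z$, the increasing map $\Lambda_\Phi(z,\cdot)$ permutes
the horizontal angles $\pi/2 + \pi\ZZ$, and it must therefore fix them:
\begin{equation}
\Lambda_\Phi(z,s) = s \quad \textrm{for } z \in \partial\An, \;
s \in \pi/2 + \pi\ZZ, \quad \textrm{if } \Phi(\An) = \An.
\label{eq:boundary}
\end{equation}
In particular, $G$ acts on admissible functions.

Now let $\Gamma$ be a closed leaf of a smooth angle function $\theta$,
contained in the interior of $\An$
(as it must be if $\theta$ is admissible).
Since $e(\theta)$ has no zeros, $\Gamma$ does not bound a disk,
and so it separates $\partial_0$ from $\partial_1$.
Choose an embedding $\Phi$ as above with $\Phi(\partial_1) = \Gamma$.
On $\partial_1$, the function $\Phi^\ast\theta$ is a constant in
$\pi/2 + \pi\ZZ$: this is the {\it level} of $\Gamma$.
Two choices of $\Phi$ differ by a diffeomorphism of $\An$, so that,
by equation \ref{eq:boundary}, the level is well defined.
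For $F \in G$, the embedding $F^{-1}\Phi$ shows that the leaf
$F^{-1}(\Gamma)$ of $F^\ast\theta$ has the same level as $\Gamma$.

\begin{prop}
\label{prop:level}
Let $\Gamma$ be a closed leaf of $\theta$ as above,
and let $\eta$ be smooth and admissible.
Suppose that a leaf of $\eta$ issuing from $\partial_0$ meets $\Gamma$,
for the first time at $p$.
If $\Gamma$ has positive level then $\theta(p) \ge \eta(p)$.
If $\Gamma$ has negative level then $\theta(p) \le \eta(p)$.
\end{prop}

\pf
The piece of the leaf from $\partial_0$ to $p$ lies in the image of $\Phi$,
and proposition \ref{prop:hopf} applies to its preimage.
Thus $|\Phi^\ast\eta| \le \pi/2$ at $\Phi^{-1}(p)$.
At the same point, $\Phi^\ast\theta \ge \pi/2$ in the first case
and $\Phi^\ast\theta \le -\pi/2$ in the second.
\qed

\section{Coordinates for the group $G$}

For $F = (X,Y) \in G$, set $\theta_F = F^\ast 0$ and $c_F = X(0,0)$.
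Since $DF^{-1}$ takes $(0,1)$ to $(-X_y, X_x)$,
this is the polar angle of $\nabla X$ from the introduction.
We have $|\theta_F| < \pi/2$ on $\partial\An$ and
\begin{equation}
\theta_{KF} = F^\ast\theta_K, \quad K, F \in G.
\label{eq:cocycle}
\end{equation}
Also, $\Lambda_F(z,0) = \theta_F(z)$ and
$\Lambda_F(z, k\pi - \beta_F(z)) = k\pi$ for $k \in \ZZ$,
so that $\theta_F(z) - k\pi$ and $\beta_F(z) - k\pi$ have the same sign.
In particular, $F$ is a tilt map when $\theta_F > 0$
and a twist map when $0 < \theta_F < \pi$.

Let $\Theta$ be the set of smooth admissible functions without closed leaves.

\begin{prop}
\label{prop:coordinates}
The map $F \mapsto (\theta_F, c_F)$ is a homeomorphism from $G$ to
$\Theta \times \RR$.
It also induces a homeomorphism between the spaces of smooth paths
in these two sets.
\end{prop}

\pf
The leaves of $\theta_F$ are the preimages of vertical segments,
whence $\theta_F \in \Theta$.
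If $\theta_F = \theta_K$, equation \ref{eq:cocycle} gives
$\theta_{KF^{-1}} = 0$, so that $KF^{-1}$ has the form $(a(x), b(x,y))$
with $a' b_y = 1$.
Integrating in $y$ we obtain $a' = 1$ and then $b = y$.
Thus $KF^{-1}$ is a horizontal translation, and our map is injective.

Take $\theta \in \Theta$.
By the Poincar\'e-Bendixson theorem,
every leaf reaches $\partial\An$ in both directions.
The field $e(\theta)$ points inwards on $\partial_0$,
so the leaves issuing from $\partial_0$ exit through $\partial_1$.
By admissibility, the field then points outwards on all of $\partial_1$,
and every leaf runs from $\partial_0$ to $\partial_1$.
In the strip, let $\ell(\xi)$ be the length of the leaf starting at $(\xi,0)$
and let $P(\xi,u)$ be the point at arc length $u\ell(\xi)$ along it.
By transversality, $\ell$ is smooth and $P$ is a diffeomorphism of the strip
commuting with the unit translation.
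Set
\[ J = \det DP > 0, \quad m(\xi) = \int_0^1 J(\xi,u) du, \]
\[ Q(\xi,u) = \left( \int_0^\xi m(r) dr, \;
\frac{1}{m(\xi)} \int_0^u J(\xi,v) dv \right). \]
The integral of $m$ over a period is the area of $\An$, which is $1$.
Hence $Q$ is also a diffeomorphism of the strip commuting with the unit
translation, and $\det DQ = J$.
Therefore $F = QP^{-1}$ belongs to $G$.
It takes the oriented leaves of $\theta$ to upward vertical segments,
so $\theta_F - \theta$ is a constant in $2\pi\ZZ$, which vanishes on $\partial_0$.
A translation adjusts $c_F$.

The construction uses only flows, transversal exit times, integrals and inverses.
It preserves smooth dependence on a parameter and is continuous
in the $C^\infty$ topology, with or without the parameter.
\qed

\begin{prop}
\label{prop:between}
If $F \in G$ and $\theta$ is a smooth function with $0 < \theta < \theta_F$,
then $\theta \in \Theta$.
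\end{prop}

\pf
Since $\theta_F < \pi/2$ on $\partial\An$, the function $\theta$ is admissible.
Suppose it has a closed leaf $\Gamma$.
The leaves of $0$ and of $\theta_F$ cross the annulus and therefore meet $\Gamma$.
Proposition \ref{prop:level} with $\eta = 0$ shows that the level of $\Gamma$
is not negative, and with $\eta = \theta_F$ that it is not positive.
But a level is never zero.
\qed

\section{The monodromy map and its fibers}

Normalize Hamiltonians by $H = 0$ on $\partial_0$.
They then correspond bijectively to smooth paths $F_t$ in $G$ with $F_0 = I$,
the identity:
the velocity field of such a path is divergence free and tangent to
$\partial\An$, hence of the form $(H_y, -H_x)$.

Let $v$ and $w$ be the rows of $DF_t(z)$.
Differentiating equation $(\ast)$ with respect to $z$ gives
$\partial_t v = H_{xy} v + H_{yy} w$.
Since $v \wedge w = 1$, we have $v \wedge \partial_t v = H_{yy}$.
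In polar coordinates this is a law of areas, as in \cite{BST}:
\begin{equation}
|v|^2 \; \partial_t \theta_{F_t}(z) = H_{yy}(t, F_t(z)).
\label{eq:areas}
\end{equation}
We obtain homeomorphisms between three spaces:
\begin{enumerate}[(a)]
\item $\Hh$, the normalized convex Hamiltonians on $[0,1] \times \An$;
\item $\Ff$, the smooth paths $F_t$ in $G$, $t \in [0,1]$,
with $F_0 = I$ and $\partial_t \theta_{F_t} > 0$;
\item $\Kk$, the pairs of smooth functions $\theta_t(z)$ on $[0,1] \times \An$
and $c_t$ on $[0,1]$ with
\[ \theta_0 = 0, \quad c_0 = 0, \quad \partial_t\theta_t > 0,
\quad \theta_1 \in \Theta. \]
\end{enumerate}
Indeed, equation \ref{eq:areas} identifies $\Hh$ with $\Ff$.
For a pair in $\Kk$, proposition \ref{prop:between} implies that
$\theta_t \in \Theta$ for {\it all} $t$,
so that proposition \ref{prop:coordinates} identifies $\Kk$ with $\Ff$.
In $\Kk$, the monodromy is simply $(\theta_1, c_1)$.

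Let $G_+ \subset G$ be the set of tilt maps.
Let $\EE$ be the Fr\'echet space of pairs $(u,b)$, where
$u \in C^\infty([0,1] \times \An)$ vanishes for $t = 0$
and $b \in C^\infty([0,1])$ vanishes at $0$ and $1$.

\begin{theo}
\label{theo:bundle}
The image of $\mu: \Hh \to G$ is $G_+$.
There is a homeomorphism $\Psi: G_+ \times \EE \to \Hh$ with
$\mu(\Psi(F,u,b)) = F$.
\end{theo}

\pf
Pairs in $\Kk$ have $\theta_1 > 0$, whence $\mu(\Hh) \subset G_+$.
Let $\Psi(F,u,b)$ be the Hamiltonian corresponding to the pair
\[ \theta_t(z) = \theta_F(z) \;
\frac{\int_0^t \exp u(s,z) \, ds}{\int_0^1 \exp u(s,z) \, ds}, \qquad
c_t = t c_F + b(t). \]
This pair lies in $\Kk$ and has monodromy $F$.
The inverse of $\Psi$ is given by
\[ (\theta_F, c_F) = (\theta_1, c_1), \quad
u(t,z) = \log \frac{\partial_t\theta_t(z)}{\partial_t\theta_t(z)|_{t=0}},
\quad b(t) = c_t - t c_1, \]
and both maps are continuous.
\qed

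In particular, the fibers of $\mu$ are contractible.
So is $G_+$, being a retract of the convex set $\Hh$.

\section{Products of twist maps and periodic Hamiltonians}

The discrete counterpart of a path in $\Kk$ is an increasing finite
sequence of angle functions.

\begin{theo}
\label{theo:factors}
Let $k \ge 1$.
A map $F \in G$ is a product of $k$ twist maps if and only if
$0 < \beta_F < k\pi$.
In this case the space of such factorizations is contractible.
\end{theo}

\pf
Describe a factorization by its partial products
$K_0 = I, K_1, \ldots, K_k = F$, and set $\theta_j = \theta_{K_j}$.
The pullback by $K_{j-1}^{-1}$ takes $\theta_{j-1}$ to $0$ and
$\theta_j$ to the angle function of the factor $K_j K_{j-1}^{-1}$.
This factor is therefore a twist map if and only if
\begin{equation}
\theta_{j-1} < \theta_j < \theta_{j-1} + \pi.
\label{eq:steps}
\end{equation}
These inequalities, for $j = 1, \ldots, k$, imply $0 < \theta_F < k\pi$,
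which is equivalent to $0 < \beta_F < k\pi$.
Conversely, if $0 < \theta_F < k\pi$, the smooth functions
$\theta_1, \ldots, \theta_{k-1}$ satisfying \ref{eq:steps}
form a convex set, which contains $\theta_j = (j/k)\theta_F$.
By proposition \ref{prop:between}, all these functions belong to $\Theta$.
By proposition \ref{prop:coordinates}, the space of factorizations
is homeomorphic to the product of this convex set with $\RR^{k-1}$.
\qed

It remains to make the Hamiltonian periodic in time.

\begin{prop}
\label{prop:periodic}
Every tilt map $F$ is the monodromy of some $H \in \Hh$
which equals $y^2/2$ for $t$ near $0$ and near $1$.
\end{prop}

\pf
The flow of $y^2/2$ is $R_t(x,y) = (x+ty,y)$, with angle function $\arctan t$.
Let $\gamma_t = \arctan t$ for $t \le 1/3$ and
$\gamma_t = F^\ast(\arctan(t-1))$, the angle function of $R_{t-1}F$,
for $t \ge 2/3$.
On both intervals $\partial_t\gamma_t > 0$.
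For $\delta < 1/3$, take a smooth function $\chi: [0,1] \to [0,1]$
which equals $1$ near the endpoints and vanishes on $[\delta, 1-\delta]$.
Set
\begin{equation}
\theta_t(z) = \int_0^t \Big( \chi(s) \, \partial_s\gamma_s(z) +
(1 - \chi(s)) \, m(z) \Big) ds,
\label{eq:glue}
\end{equation}
where the smooth function $m$ is determined by $\theta_1 = \theta_F$.
As $\delta \to 0$, $m$ tends uniformly to $\theta_F > 0$.
For small $\delta$ we thus have $\partial_t\theta_t > 0$,
and $\theta_t = \gamma_t$ near both endpoints.
Choose $c_t$ equal to $0$ near $t = 0$ and to $c_{R_{t-1}F}$ near $t = 1$.
The pair $(\theta_t, c_t)$ lies in $\Kk$, and its path in $G$
equals $R_t$ near $t = 0$ and $R_{t-1}F$ near $t = 1$.
\qed

Such a Hamiltonian extends smoothly with period $1$.
Together with theorems \ref{theo:bundle} and \ref{theo:factors},
this proves theorem \ref{theo:tilt}.

\section{Conjugacy classes of twist maps}

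Fix $F \in G$ and an integer $k \ge 1$.
For $K \in G$, the pullback by $K$ takes $0$ to $\theta_K$
and $\theta_{KFK^{-1}}$ to $F^\ast\theta_K$.
By theorem \ref{theo:factors}, $KFK^{-1}$ is a product of $k$ twist maps
if and only if $\theta = \theta_K$ satisfies
\begin{equation}
\theta < F^\ast\theta < \theta + k\pi.
\label{eq:conjugate}
\end{equation}
We must then solve these inequalities with $\theta \in \Theta$.
The absence of closed leaves turns out to be automatic.

\begin{prop}
\label{prop:area}
If $\theta$ is smooth and admissible and $\theta < F^\ast\theta$,
then $\theta \in \Theta$.
\end{prop}

\pf
Suppose that $\theta$ has a closed leaf.
A leaf issuing from $\partial_0$ cannot cross it and,
by the Poincar\'e-Bendixson theorem, spirals towards some closed leaf $\Gamma$.
Let $N$ be the component of $\An - \Gamma$ containing $\partial_0$.
There is no closed leaf in $N$, since it would separate $\partial_0$ from $\Gamma$.
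Moreover, $\Gamma$ is attracting on the side of $N$,
so no leaf in $N$ accumulates on it in backward time.
Hence $N$ is the union of the leaves of $\theta$ issuing from $\partial_0$.

Set $\theta' = F^\ast\theta$, $\Gamma' = F^{-1}(\Gamma)$ and $N' = F^{-1}(N)$.
Then $N'$ is the union of the leaves of $\theta'$ issuing from $\partial_0$,
and $\Gamma$ and $\Gamma'$ have the same level.
If this level is negative, no leaf of $\theta$ issuing from $\partial_0$
meets $\Gamma'$, for proposition \ref{prop:level} would give a point
where $\theta' \le \theta$.
Thus $N \subset N'$.
If the level is positive, no leaf of $\theta'$ issuing from $\partial_0$
meets $\Gamma$, for the same reason, and $N' \subset N$.

The regions $N$ and $N'$ have smooth boundaries and equal areas,
so in either case $N = N'$ and $\Gamma = \Gamma'$.
A single embedding $\Phi$ then computes both levels,
and their equality contradicts $\Phi^\ast\theta < \Phi^\ast\theta'$.
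\qed

We are now free to take minima of angle functions
without keeping track of their leaves.
This allows us to pass from an iterate of $F$ to $F$ itself,
and to solve the two inequalities in \ref{eq:conjugate} separately.
The second fact is analogous to the simultaneous optimization of infimum
and supremum in a conjugacy class of braids (\cite{EM}).

\begin{prop}
\label{prop:minima}
Let $n \ge 1$.
Suppose that there are angle functions $\zeta_1$ and $\zeta_2$,
with $\zeta_1$ admissible, such that
\[ \zeta_1 < (F^n)^\ast\zeta_1, \qquad (F^n)^\ast\zeta_2 < \zeta_2 + nk\pi. \]
Then some admissible function $\theta$ satisfies \ref{eq:conjugate}.
\end{prop}

\pf
Write $T\theta = F^\ast\theta$ and $S\theta = T^{-1}\theta + k\pi$.
The hypotheses read $T^n\zeta_1 > \zeta_1$ and $S^n\zeta_2 > \zeta_2$,
and we want $T\theta > \theta$ and $S\theta > \theta$.

Take $\delta > 0$ so small that $T^n(\zeta_1 - (n-1)\delta) > \zeta_1$, and set
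\[ \eta_1 = \min_{0 \le j < n} T^j(\zeta_1 - j\delta). \]
The operator $T$ takes each term of this minimum strictly above the next one,
and the last term strictly above the first.
Hence $T\eta_1 > \eta_1$.
By equation \ref{eq:boundary}, for small $\delta$ all the terms send a given
boundary circle into the same component of $\RR - (\pi/2 + \pi\ZZ)$,
so $\eta_1$ is admissible.
The same formula with $S$ and $\zeta_2$ yields $\eta_2$ with $S\eta_2 > \eta_2$.

Adding a multiple of $\pi$ to $\eta_2$, assume $\eta_2 > \eta_1$.
Choose an integer $m$ with $\eta_2 - \eta_1 < mk\pi$ and set
\[ w_j = \eta_2 - \frac{j}{m}(\eta_2 - \eta_1), \qquad
\theta = \min_{0 \le j \le m} T^j w_j. \]
Since $w_{j+1} < w_j < w_{j+1} + k\pi$, we have
\[ T(T^j w_j) > T^{j+1} w_{j+1}, \qquad
S(T^{j+1} w_{j+1}) = T^j(w_{j+1} + k\pi) > T^j w_j \]
for $0 \le j < m$.
The remaining terms satisfy $T(T^m w_m) > T^m w_m$ and $Sw_0 > w_0$,
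because $w_m = \eta_1$ and $w_0 = \eta_2$.
Thus $T\theta > \theta$ and $S\theta > \theta$.
Finally, $\min_{0 \le j \le m} T^j\eta_1 \le \theta \le T^m\eta_1$,
so that $\theta$ is admissible, again by equation \ref{eq:boundary}.
\qed

We next express the inequalities in terms of the dynamics.
Let $\lambda_z$ be the inverse of $\Lambda_F(z,\cdot)$:
this is the lifted action of $DF(z)$ on directions.
The inequalities \ref{eq:conjugate} become
\begin{equation}
\theta(F(z)) - k\pi < \lambda_z(\theta(z)) < \theta(F(z)).
\label{eq:forward}
\end{equation}
An {\it $\epsilon$-chain} of length $n \ge 1$ is a sequence
$(z_0,s_0), \ldots, (z_n,s_n)$ in $\An \times \RR$ with
\[ d(F(z_i), z_{i+1}) < \epsilon, \quad
|\lambda_{z_i}(s_i) - s_{i+1}| < \epsilon. \]
The difference $s_0 - s_n$ is its clockwise winding.
Consider two conditions.
\begin{enumerate}
\item[$(W)$] For some $\epsilon > 0$, no $\epsilon$-chain goes from
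$\partial\An \times \{-\pi/2\}$ to $\partial\An \times [\pi/2, +\infty)$.
\item[$(W_k)$] For some $\epsilon > 0$ and some $C$, every $\epsilon$-chain
of any length $n$ satisfies $s_0 - s_n \le nk\pi + C$.
\end{enumerate}
The first says that a vector tangent to the boundary cannot come back to
the boundary having made half a turn counterclockwise.

\begin{theo}
\label{theo:conjugacy}
For $F \in G$ and $k \ge 1$, the following are equivalent:
\begin{enumerate}[(a)]
\item $F$ is conjugate in $G$ to a product of $k$ twist maps;
\item some admissible function $\theta$ satisfies
$\theta < F^\ast\theta < \theta + k\pi$;
\item for some $n \ge 1$, $F^n$ is conjugate in $G$
to a product of $nk$ twist maps;
\item conditions $(W)$ and $(W_k)$ hold.
\end{enumerate}
Moreover, $F$ is conjugate in $G$ to the monodromy of a convex Hamiltonian
if and only if $(W)$ holds.
\end{theo}

\pf
We saw that (a) implies (b).
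Conversely, the conditions in (b) are open in the uniform norm,
so we may take $\theta$ smooth.
By propositions \ref{prop:area} and \ref{prop:coordinates},
$\theta = \theta_K$ for some $K \in G$, which gives (a).
Clearly (a) implies (c).
If (c) holds, the implication from (a) to (b) for $F^n$ supplies
the hypotheses of proposition \ref{prop:minima}, and (b) follows.

Assume (a) and let $\theta = \theta_K$ satisfy \ref{eq:forward}.
By compactness of $\An$ and monotonicity of $\lambda_z$,
for small $\epsilon$ every $\epsilon$-chain satisfies
\[ s_i \le \theta(z_i) \;\Longrightarrow\; s_{i+1} < \theta(z_{i+1}), \qquad
s_i \ge \theta(z_i) \;\Longrightarrow\; s_{i+1} > \theta(z_{i+1}) - k\pi. \]
Since $|\theta| < \pi/2$ on $\partial\An$, the first implication gives $(W)$.
Since chains may be translated by multiples of $\pi$,
the second gives $(W_k)$ with $C = \pi + \max\theta - \min\theta$.

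Now assume (d), with the same $\epsilon$ in both conditions.
Let $U(z)$ be the supremum of the numbers $s$ for which some $\epsilon$-chain
goes from $\partial\An \times \{-\pi/2\}$ to $(z,s)$.
Recurrent points of $F$ are dense and $\An$ is connected,
so any two points of $\An$ are joined by an $\epsilon$-pseudo-orbit
$z_0, \ldots, z_n$ of $F$.
Such a sequence lifts to an $\epsilon$-chain by
$s_{i+1} = \lambda_{z_i}(s_i)$, with $s_0$ arbitrary,
and $s_n \to +\infty$ when $s_0 \to +\infty$.
Going from $\partial\An$ to $z$ shows that $U(z) > -\infty$.
Going from $z$ to $\partial\An$ and using $(W)$ shows that $U(z) < +\infty$.

Define $V(F(z)) = \lambda_z(U(z))$.
On $\partial\An$ we have $U \le \pi/2$ by $(W)$,
while equation \ref{eq:boundary} gives $U \ge -\pi/2$ and then $V \ge -\pi/2$.
Extending chains by one step yields
\[ U(p') \ge V(p) + \epsilon \quad \textrm{whenever } d(p,p') < \epsilon. \]
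Cover $\An$ by finitely many open sets $O_j$ of diameter less than $\epsilon$.
On $O_j$, the constant $\epsilon/2 + \sup_{O_j} V$
lies strictly between $V$ and $U$.
Averaging these constants with a partition of unity,
we obtain a continuous function $\zeta_1$ with $V < \zeta_1 < U$.
It is admissible, and
\[ \lambda_z(\zeta_1(z)) < V(F(z)) < \zeta_1(F(z)), \]
that is, $\zeta_1 < F^\ast\zeta_1$.

Similarly, let $\tilde U(z)$ be the infimum of $s_n + nk\pi$ over all
$\epsilon$-chains, of any length $n$, with $s_0 = 0$ and $z_n = z$.
It is finite by $(W_k)$.
For $\tilde V(F(z)) = \lambda_z(\tilde U(z)) + k\pi$ we have
$\tilde U(p') \le \tilde V(p) - \epsilon$ whenever $d(p,p') < \epsilon$.
As before, there is a continuous function $\zeta_2$
with $\tilde U < \zeta_2 < \tilde V$.
Then $\lambda_z(\zeta_2(z)) + k\pi > \zeta_2(F(z))$,
that is, $F^\ast\zeta_2 < \zeta_2 + k\pi$.
Proposition \ref{prop:minima} with $n = 1$ gives (b).

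Finally, $\lambda_z(s) - s$ is bounded, so $(W_k)$ always holds for large $k$.
The last claim thus follows from theorem \ref{theo:tilt}.
\qed

\noindent{\bf Proof of theorem \ref{theo:linefield}: }
If $KFK^{-1}$ is a positive or negative twist map,
take for $L$ the preimage under $K$ of the vertical line field.
Conversely, a line field $L$ as in the statement is spanned by $e(\theta)$
for an admissible function $\theta$.
The function $F^\ast\theta - \theta$ avoids $\pi\ZZ$
and has absolute value less than $\pi$ on $\partial_0$.
Its values therefore lie either in $(0,\pi)$ or in $(-\pi,0)$.
Apply theorem \ref{theo:conjugacy} with $k = 1$,
to $F$ in the first case and to $F^{-1}$ in the second.
\qed

Preservation of area cannot be dropped.
Let $\varphi: [0,1] \to [0,1]$ be the time one map of $y' = \sin 2\pi y$,
let $F(x,y) = (x,\varphi(y))$ and let $L$ be spanned by $(1, \cos 2\pi y)$.
Tangency between $L$ and its image means
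$\varphi'(y) \cos 2\pi y = \cos 2\pi\varphi(y)$.
This fails at the fixed points $0$, $1/2$ and $1$, where $\varphi' \ne 1$.
Elsewhere $\varphi'(y) = \sin 2\pi\varphi(y) / \sin 2\pi y$ and the equation
becomes $\sin 2\pi(\varphi(y) - y) = 0$,
which fails because $0 < |\varphi(y) - y| < 1/2$.
Yet $F$ is not conjugate to a twist map of either sign,
since it fixes both boundary lines of the strip pointwise.

As an application, define the {\it maximal torsion} of $F$ by
\[ \tau(F) = \liminf_{n \to \infty} \frac{1}{n} \max \beta_{F^n}. \]
It measures the fastest asymptotic clockwise rotation of tangent vectors
(compare \cite{Ruelle}).

\begin{coro}
\label{coro:torsion}
Let $F$ be the monodromy of a convex Hamiltonian.
If $\tau(F) < k\pi$, then $F$ is conjugate in $G$ to a product of $k$ twist maps.
If $\tau(F) > k\pi$, it is not.
\end{coro}

\pf
All positive iterates of $F$ are tilt maps.
If $\tau(F) < k\pi$, then $0 < \beta_{F^n} < nk\pi$ for some $n$, and
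theorem \ref{theo:factors} gives item (c) of theorem \ref{theo:conjugacy}.
On the other hand, $(W_k)$ applied to true orbits with $s_0 = 0$ gives
$\beta_{F^n} \le nk\pi + C$, whence $\tau(F) \le k\pi$.
\qed

\section{The infinite cylinder}

Let $\Cy = \Ss^1 \times \RR$.
A {\it Tonelli Hamiltonian} is a convex Hamiltonian on $\Cy$, of period $1$
in $t$, whose flow is defined for all times and for which
$H/|y| \to +\infty$ uniformly as $|y| \to \infty$.
For a diffeomorphism $F$ of $\Cy$ isotopic to the identity,
define $\Lambda_F$ by continuation along an isotopy;
the result does not depend on the isotopy (\cite{Florio1}).
Pullbacks, the function $\theta_F$ and tilt maps are then defined as before.

\begin{theo}
\label{theo:cylinder}
An area preserving diffeomorphism $F$ of $\Cy$ is the time one map of a
Tonelli Hamiltonian if and only if it is a tilt map and agrees,
outside a compact set, with the time one map of some Tonelli Hamiltonian $H^0$.
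\end{theo}

\pf
Necessity follows from equation \ref{eq:areas}.
For the converse, we first check that a smooth function $\theta$ with
$0 < \theta < \theta_F$ has no closed leaves.
Compute the level of a closed leaf $\Gamma$ in an annulus $|y| \le R$
containing it in the interior.
By isotopy extension, the embedding $\Phi$ may be chosen continuously
when $R$ varies and when $\Gamma$ and $\theta$ are transported by an isotopy.
The level takes discrete values, so it does not change.
By proposition \ref{prop:level} with $\eta = 0$, the leaf $\Gamma$ of
$\theta > 0$ has positive level, while the leaf $F(\Gamma)$ of
$(F^{-1})^\ast\theta < 0$ has negative level, a contradiction.

Let $F^0_t$, $t \in \RR$, be the flow of $H^0$ starting at time $0$,
with angle functions $\theta^0_t$; periodicity gives $F^0_t = F^0_{t-1}F^0_1$.
The map $F(F^0_1)^{-1}$ has compact support, and is therefore isotopic
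with compact support to a power of a Dehn twist $(x + a(y), y)$,
where $a'$ has compact support.
Following this by the isotopy $(x + sa(y), y)$, we reach the identity without
changing the derivative outside a compact set.
Hence $F = F^0_1$ and $\Lambda_F = \Lambda_{F^0_1}$
outside a compact annulus $D$.

Take a smooth function $\rho: \Cy \to [0,1]$ of compact support,
equal to $1$ on $D$.
On a compact neighborhood of this support, apply formula \ref{eq:glue}
with $\theta^0_t$ in place of $\arctan t$.
We obtain a family $\vartheta_t$ with $\partial_t\vartheta_t > 0$,
equal to $\theta^0_t$ near $t = 0$ and to $F^\ast\theta^0_{t-1}$ near $t = 1$.
Outside $D$ we have $F^\ast\theta^0_{t-1} = \theta^0_t$, so that
\[ \theta_t = \rho \, \vartheta_t + (1 - \rho) \, \theta^0_t \]
has the same three properties on all of $\Cy$.
In particular $\theta_0 = 0$, $\theta_1 = \theta_F$,
and no $\theta_t$ has closed leaves.

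The functions $\eta_t = ((F^0_t)^{-1})^\ast\theta_t$, $t \in [0,1]$,
vanish for $|y| \ge R$, with $R$ independent of $t$.
As in proposition \ref{prop:coordinates}, their leaves cross the annulus
$|y| \le R$ from bottom to top.
Let $X_t(z) \in \Ss^1$ be the first coordinate of the point where the leaf
of $\eta_t$ through $z$ meets the circle $y = -R$.
For $y \ge R$ we have $X_t = h_t(x)$, where $h_t$ is an increasing
diffeomorphism of $\Ss^1$.
The vector field $(-\partial_y X_t, \partial_x X_t)$ is tangent to the leaves
and has no zeros.
It equals $(0,1)$ for $y \le -R$ and $(0, h_t'(x))$ for $y \ge R$,
and is therefore complete.
Let $Y_t(z) + R$ be the signed time it takes to go from the circle $y = -R$ to $z$.
Then $K_t = (X_t, Y_t)$ is a diffeomorphism of $\Cy$ with $\det DK_t = 1$, and
\begin{equation}
K_t(x,y) = \left( h_t(x), \; \frac{y}{h_t'(x)} + g_t(x) \right)
\quad \textrm{for } y \ge R,
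\label{eq:end}
\end{equation}
for a smooth function $g_t$.
It is the only area preserving diffeomorphism which is the identity near the
lower end and takes the leaves of $\eta_t$ to vertical lines.
Indeed, these requirements determine the first coordinate, and the condition on the
Jacobian is a differential equation for the second one along each leaf.

Set $F_t = K_t F^0_t$, so that $\theta_{F_t} = \theta_t$.
By the uniqueness of $K_t$, we have $F_t = F^0_t$ near $t = 0$
and $F_t = F^0_{t-1}F$ near $t = 1$.
The path $K_t$ is generated by a Hamiltonian $B_t$ which vanishes near the
lower end and, by equation \ref{eq:end}, is affine in $y$ near the upper end.
The path $F_t$ is then generated by
\[ H_t = B_t + H^0_t \circ K_t^{-1}. \]
This Hamiltonian is superlinear by equation \ref{eq:end}
and convex by equation \ref{eq:areas}.
It equals $H^0$ for $t$ near $0$ and near $1$, so it extends smoothly
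with period $1$.
Its flow is defined for all times, and its time one map is $F$.
\qed

For instance, every area preserving tilt map of $\Cy$ which equals
$(x+y,y)$ for large $|y|$ is the time one map of a Tonelli Hamiltonian,
however much it winds the vertical lines in between.

\begin{thebibliography}{99}

\bibitem{BP} M. Bialy and L. Polterovich,
{\it Hamiltonian systems, Lagrangian tori and Birkhoff's theorem},
Math. Ann. 292 (1992), 619--627.

\bibitem{BST} D. Burghelea, N. C. Saldanha and C. Tomei,
{\it The topology of the monodromy map of the second order ODE},
arXiv:math/0507120.

\bibitem{Conley} C. Conley,
{\it Isolated invariant sets and the Morse index},
CBMS Regional Conference Series in Mathematics 38, AMS, 1978.

\bibitem{Duff} G. F. D. Duff,
{\it Limit-cycles and rotated vector fields},
Ann. of Math. 57 (1953), 15--31.

\bibitem{EM} E. A. El-Rifai and H. R. Morton,
{\it Algorithms for positive braids},
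Quart. J. Math. Oxford 45 (1994), 479--497.

\bibitem{Florio1} A. Florio,
{\it Torsion and linking number for a surface diffeomorphism},
arXiv:1801.07751.

\bibitem{Florio2} A. Florio,
{\it On the set of points of zero torsion for negative-torsion maps
of the annulus}, arXiv:2002.11953.

\bibitem{GR} M. Gidea and C. Robinson,
{\it Diffusion along transition chains of invariant tori and Aubry-Mather sets},
Ergodic Theory Dynam. Systems 33 (2013), 1401--1449.

\bibitem{Gole} C. Gol\'e,
{\it Symplectic twist maps: global variational techniques},
World Scientific, 2001.

\bibitem{Hopf} H. Hopf,
{\it \"Uber die Drehung der Tangenten und Sehnen ebener Kurven},
Compositio Math. 2 (1935), 50--62.

\bibitem{Hu} S. Hu,
{\it A variational principle associated to positive tilt maps},
Comm. Math. Phys. 191 (1998), 627--639.

\bibitem{KS} Y. Kajihara and M. Shibayama,
{\it Hamiltonian systems and monotone twist mappings for braids},
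arXiv:2511.19927.

\bibitem{Mather} J. N. Mather,
{\it Variational construction of orbits of twist diffeomorphisms},
J. Amer. Math. Soc. 4 (1991), 207--263.

\bibitem{Moser} J. Moser,
{\it Monotone twist mappings and the calculus of variations},
Ergodic Theory Dynam. Systems 6 (1986), 401--413.

\bibitem{Ruelle} D. Ruelle,
{\it Rotation numbers for diffeomorphisms and flows},
Ann. Inst. H. Poincar\'e Phys. Th\'eor. 42 (1985), 109--115.

\bibitem{Smale} S. Smale,
{\it Diffeomorphisms of the 2-sphere},
Proc. Amer. Math. Soc. 10 (1959), 621--626.

\end{thebibliography}

\end{document}
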